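# A short proof of Gui's even symmetry theorem for the planar Allen–Cahn equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gui proved that a solution of the planar Allen–Cahn equation which is even in $x$ and increasing for $x>0$ is, after a translation, even in $y$, and that its zero set is asymptotically straight. We give a short proof of the full theorem. Apart from textbook facts, it uses only Modica's gradient inequality. The De Giorgi-type classification in the original proof is replaced by the monotonicity of the gradient of a convex function. The linearized analysis of the ends is replaced by an exact formula for a centre of mass.

## 1. Introduction

Let $F\in C^{2,\beta}([-1,1])$, $0<\beta<1$, satisfy
$$F(\pm1)=F'(\pm1)=0,\qquad F''(\pm1)>0,\qquad F'>0\text{ on }(-1,t_0),\qquad F'<0\text{ on }(t_0,1)$$
for some $t_0\in(-1,1)$. We do not assume that $F$ is even or that $F''(t_0)\neq0$. Let $g:\mathbb R\to(-1,1)$ be the increasing solution of $g'=\sqrt{2F(g)}$ with $g(0)=0$, and put $\mathbf e=\int_{\mathbb R}g'^2$.

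**Theorem** (Gui [4, Theorem 1.1]). *Let $u\in C^2(\mathbb R^2)$ satisfy*
$$\Delta u=F'(u),\qquad |u|<1,\qquad u(-x,y)=u(x,y),\qquad u_x>0\ \text{ for }x>0.$$
*Then, after a translation in $y$:*

**(a)** *$u(x,-y)=u(x,y)$, and $u_y<0$ for $y>0$.*

**(b)** *$u(x,y)\to1$ as $x\to\infty$, for every $y$.*

**(c)** *For large $x$, the zero set of $u$ consists of two graphs $y=\pm k(x)$. Here $k$ is of class $C^{3,\beta}$, and $k(x)=\kappa x+k_0+o(1)$ as $x\to\infty$, with $\kappa>0$.*

### Previous work

The only complete proof I know is Gui's. Besides Modica's inequality, it has four main ingredients.

1. Limits of translates of $u$ along the zero set are shown to be stable. They are then one-dimensional by the solution of De Giorgi's conjecture in the plane [2].
2. Hamiltonian identities in several rotated frames, with a case analysis, show that the slopes of the zero set have limits which are opposite, finite and nonzero.
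3. A lemma imported from [3] upgrades convergence of the slope to convergence to a line. Its proof approximates $u$ on each cross-section by an optimal translate of $g$ and shows that the $L^2$ error decays exponentially.
4. Moving planes give the symmetry, with separate arguments to start and to continue the motion.

Other results on the asymptotics of ends are due to del Pino, Kowalczyk and Pacard [1], Wang [7], and Wang and Wei [8]. They treat broader classes of solutions, and they rely on the linearized operator $-d^2/dt^2+F''(g)$.

### What is new

The theorem is Gui's; the contribution here is the proof. We use the convex potential $U$ of the stress-energy tensor, introduced by Smyrnelis [6] and used by Wang [7] to prove uniqueness of blow-downs. Two observations about $U$ replace ingredients 1–3.

* Once $\nabla U$ is bounded, convexity alone forces every limit of $u$ at infinity to be one-dimensional, and it determines the direction (Lemma 2).
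* The moment $M(y)=\int_0^\infty xU_{xx}\,dx$ locates the zero set up to $o(1)$ and satisfies $M''(y)=U_{yy}(0,y)\ge0$. Together with conservation of the mass $\int_0^\infty U_{xx}\,dx$, this gives equal slopes, their positivity and the asymptotes in one step (Lemma 4).

No classification of stable solutions in the plane, spectral gap for $g$, or rotated frame is needed. Ingredient 4 becomes a single compactness argument.

Some ideas come from Gui's papers and are reproved here. The bound on $U_y$ in Lemma 1 is a form of [4, Lemma 3.1], and (6) is the Hamiltonian identity of [3]. Section 5 follows the moving plane strategy of [4]. A moment identity on full lines appears in [4, §4], where it is applied after the asymptotes are known.

## 2. Preliminaries

We write $z=(x,y)$. The letters $c,C$ denote positive constants that may depend on $u$ and $F$. By Schauder estimates $u$ is bounded in $C^{3,\beta}(\mathbb R^2)$. Hence every sequence of translates of $u$ has a subsequence converging in $C^2_{\rm loc}$ to a solution.

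By uniqueness for the Cauchy problem,
$$\phi''=F'(\phi),\quad \phi'^2=2F(\phi),\quad|\phi|\le1\qquad\Longrightarrow\qquad \phi\equiv\pm1\ \text{ or }\ \phi(t)=g(\pm t+t_1). \tag{1}$$

**Modica's inequality** [5]. *If $F\in C^2(\mathbb R)$ is nonnegative and $u\in C^3(\mathbb R^n)$ is a bounded solution of $\Delta u=F'(u)$, then*
$$P:=F(u)-\tfrac12|\nabla u|^2\ge0.$$

It applies to our $u$ after extending $F$ quadratically beyond $\pm1$.

**The convex potential** [6]. The equation gives
$$\partial_y(u_x^2+P)=\partial_x(u_xu_y),\qquad \partial_x(u_y^2+P)=\partial_y(u_xu_y).$$
So there is a unique function $U$ with $U(0)=0$, $\nabla U(0)=0$ and
$$U_{xx}=u_x^2+P,\qquad U_{xy}=u_xu_y,\qquad U_{yy}=u_y^2+P. \tag{2}$$
Since $D^2U=\nabla u\otimes\nabla u+PI$ and $P\geq 0$, the function $U$ is convex. By uniqueness it is even in $x$, so $U_x(0,y)=0$.

**Exponential decay.** Fix $\delta\in(0,1)$ and $\eta>0$ such that $F''(t)\ge2\eta^2$ for $1-\delta\le|t|\le1$, and let
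$$S=\{|u|\le1-\delta\}.$$
Off $S$, the function $f=1-|u|$ satisfies $\Delta f\ge2\eta^2f$. Suppose the closed square of half-side $d$ centred at $(x_0,y_0)$ misses $S$. Comparison with $\cosh(\eta(x-x_0))\cosh(\eta(y-y_0))/\cosh(\eta d)$ gives $f(x_0,y_0)\le1/\cosh(\eta d)$. Hence $S\ne\emptyset$ and
$$0\le U_{xx},\,U_{yy}\le\Delta U=2F(u)\le Ce^{-c\operatorname{dist}(z,S)}. \tag{3}$$

## 3. Limits at infinity

**Lemma 1.** *The limit $v(y)=\lim_{x\to\infty}u(x,y)$ is either $1$ or $g(\pm y+t_1)$. Moreover, $\nabla U$ is bounded.*

*Proof.* The translates $u(X+x,y)$ converge to $v(y)$ in $C^2_{\rm loc}$ as $X\to\infty$. So $v''=F'(v)$, $-1<v\le1$, and $p=F(v)-\frac12v'^2$ is a nonnegative constant. By (1), the first assertion follows if $p=0$.

Suppose $p>0$. The corresponding level set in the phase plane is either the point $(t_0,0)$ or a closed curve without equilibria. So $v\equiv t_0$, or $v$ is periodic and nonconstant.

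In the first case $u<t_0$, so $\Delta u>0$. This is impossible, since bounded subharmonic functions on $\mathbb R^2$ are constant.

In the second case $v'$ is a sign-changing Dirichlet eigenfunction of $-d^2/dy^2+F''(v)$, with eigenvalue $0$, on some bounded interval $J$. So the first eigenfunction $\varphi>0$ on $J$ has eigenvalue $\mu<0$. Put $m(x)=\int_Ju_x\varphi\,dy$. We use $\Delta u_x=F''(u)u_x$ and integrate by parts twice. The boundary term $[u_x\varphi']_{\partial J}$ is nonpositive, so
$$m''(x)\le\int_J\big(F''(u)-F''(v)+\mu\big)u_x\varphi\,dy<0\qquad\text{for large }x.$$
But $m>0$ and $m\to0$, which is impossible for a concave function on a half-line. Thus $p=0$.

We now bound $\nabla U$. Since $u_x>0$ for $x>0$, we have $\int_0^\infty|U_{xy}|\,dx\le2\|u_y\|_\infty$ for every $y$. Also, as $X\to\infty$,
$$U_y(X,y)-U_y(X,0)\to\int_0^yv'^2\in[-\mathbf e,\mathbf e].$$
Hence $|U_y|\le B:=4\|u_y\|_\infty+\mathbf e$ on $\mathbb R^2$. By convexity,
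$$xU_x(x,y)\ge U(x,y)-U(0,y)\ge U(x,0)-2B|y|. \tag{4}$$
Integrate $U_{xx}\le U_{yy}+u_x^2$ over $[0,X]^2$ and use (4):
$$U(X,0)-BX\le\int_0^XU_x(X,y)\,dy\le\big(2B+2\|u_x\|_\infty\big)X.$$
Therefore $U(z)\le C|z|$. A convex function with this bound has bounded gradient. ∎

Define the finite, convex, positively homogeneous function
$$h(\zeta)=\sup_{z\in\mathbb R^2}\zeta\cdot\nabla U(z).$$

**Lemma 2.** *Suppose that $|z_n|\to\infty$, $z_n/|z_n|\to\omega$, and $u(z_n+\cdot)\to u^*$ in $C^2_{\rm loc}$. Then either $u^*\equiv\pm1$, or $u^*(z)=g(\nu\cdot z+t_1)$ with a unit vector $\nu\perp\omega$. If $h$ is differentiable at $\omega$, then $u^*\equiv\pm1$.*

*Proof.* By Lemma 1 and (2), along a subsequence $\nabla U(z_n+\cdot)$ converges in $C^1_{\rm loc}$ to a vector field $V$ with
$$DV=\nabla u^*\otimes\nabla u^*+P^*I,\qquad P^*=F(u^*)-\tfrac12|\nabla u^*|^2\ge0.$$
For all $z,z'$, convexity gives
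$$\big(\nabla U(z_n+z)-\nabla U(z')\big)\cdot(z_n+z-z')\ge0.$$
Divide by $|z_n|$, let $n\to\infty$, and take the supremum over $z'$. This gives $\omega\cdot V(z)\ge h(\omega)$. On the other hand, $\zeta\cdot V(z)\le h(\zeta)$ for all $\zeta$, by the definition of $h$. Hence
$$\omega\cdot V(z)=h(\omega)\qquad\text{for all }z. \tag{5}$$
Differentiating in the direction $\omega$ gives $(\omega\cdot\nabla u^*)^2+P^*=0$. Both terms must vanish, and (1) gives the first assertion.

The function $\zeta\mapsto h(\zeta)-\zeta\cdot V(z)$ has a minimum at $\omega$. If $h$ is differentiable there, then $V\equiv\nabla h(\omega)$, so $2F(u^*)=\operatorname{div}V=0$. ∎

Applying (5) to sequences on a horizontal line shows that $U_x(x,y)\to a:=h(1,0)$ as $x\to\infty$. That is,
$$\int_0^\infty U_{xx}(x,y)\,dx=a\qquad\text{for every }y. \tag{6}$$
Here $a>0$, because $U_{xx}\ge u_x^2$.

## 4. The zero set

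**Lemma 3.** *We have $v\equiv1$. There is a Lipschitz function $\gamma:\mathbb R\to(0,\infty)$, tending to $\infty$ as $|y|\to\infty$, such that $u$ has the sign of $|x|-\gamma(y)$ outside a compact set, and*
$$0\le U_{xx},\,U_{yy}\le2F(u)\le Ce^{-c\,\left||x|-\gamma(y)\right|}. \tag{7}$$
*Every sequence $y_n\to\pm\infty$ has a subsequence along which $\gamma(y_n)/|y_n|$ tends to some $s\in[0,\infty)$ and*
$$u\big(\gamma(y_n)+x,\;y_n+y\big)\to g\big(\alpha(x\mp sy)\big)\quad\text{in }C^2_{\rm loc},\qquad\alpha=(1+s^2)^{-1/2}. \tag{8}$$

*Proof.* Being convex and homogeneous, $h$ is differentiable along almost every ray. Choose $L>4B/a$ such that $h$ is differentiable at $(L,1)$ and $(L,-1)$. We claim that
$$u(0,y)\to-1,\qquad u(L|y|,y)\to1\qquad\text{as }|y|\to\infty. \tag{9}$$

Consider $y\to+\infty$; the other end is treated in the same way. By Lemma 2, limits of translates along the ray $x=Ly$ are the constants $\pm1$. So are limits along the $y$-axis, because they are even in $x$ and $g(\pm x+t_1)$ is not. By continuity, each of $u(0,y)$ and $u(Ly,y)$ tends to $1$ or to $-1$.

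Suppose the two limits are equal. By monotonicity in $|x|$, the set $S\cap\{|x|\le Ly\}$ is then bounded. So for large $y$ the segment $[0,Ly/2]\times\{y\}$ has distance at least $cy$ from $S$, and (3) gives
$$U_x(Ly/2,y)=\int_0^{Ly/2}U_{xx}\,dx\to0.$$
But $U(x,0)/x\to a$, so (4) gives $\liminf U_x(Ly/2,y)\ge a-4B/L>0$. Thus the limits differ, and (9) follows from $u(0,y)<u(Ly,y)$.

By (9), $v(y)\to1$ at both ends, so $v\equiv1$ by Lemma 1. Also, for $Y$ large and $|y|\ge Y$, the function $u(\cdot,y)$ has exactly one positive zero $\gamma(y)$, and $\gamma(y)<L|y|$. The function $\gamma$ is $C^1$ by the implicit function theorem. It tends to $\infty$, because translates of $u$ along the $y$-axis tend to $-1$ locally uniformly. Extend $\gamma$ to $[-Y,Y]$ by linear interpolation. The assertion about the sign of $u$ follows from monotonicity and $v\equiv1$.

Given $y_n\to\pm\infty$, pass to a subsequence along which $\gamma(y_n)/|y_n|\to s\in[0,L]$ and the translates in (8) converge. Their limit vanishes at the origin and is nondecreasing in $x$. Lemma 2, with $\omega=\alpha(s,\pm1)$, therefore gives (8). In particular $\gamma'(y_n)=-u_y/u_x\to\pm s$. Since the sequence was arbitrary, $\gamma$ is Lipschitz.

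Finally, choose $R>0$ with $|g(\pm R/\sqrt{1+L^2})|>1-\delta$. By (8), for all large $|y|$,
$$u(\gamma(y)-R,y)<-1+\delta,\qquad u(\gamma(y)+R,y)>1-\delta.$$
By monotonicity, and by $v\equiv1$ for the remaining bounded range of $y$, the function $|x|-\gamma(y)$ is bounded on $S$. It is also Lipschitz, so $\big||x|-\gamma(y)\big|\le C+C\operatorname{dist}(z,S)$. Now (7) follows from (3). ∎

**Lemma 4.** *The number $s$ in (8) is positive and is the same for all sequences, at both ends. There are constants $b_\pm$ such that*
$$\gamma(y)=s|y|+b_\pm+o(1)\qquad\text{as }y\to\pm\infty.$$

*Proof.* Let $M(y)=\int_0^\infty xU_{xx}(x,y)\,dx$, which is finite by (7). We have
$$\int_0^XxU_{xx}\,dx=XU_x(X,y)-U(X,y)+U(0,y),$$
and $X\big(a-U_x(X,y)\big)\to0$ by (6) and (7). Hence
$$M(y)-U(0,y)=\lim_{X\to\infty}\big(aX-U(X,y)\big).$$
The right side is affine in $y$, because $U_{yy}(X,\cdot)\to0$ locally uniformly. So, by (7),
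$$0\le M''(y)=U_{yy}(0,y)\le Ce^{-c\gamma(y)}. \tag{10}$$

Take a sequence as in (8), and set
$$f_n(t)=U_{xx}(\gamma(y_n)+t,\,y_n)\,\mathbf 1_{\{t>-\gamma(y_n)\}}.$$
By (2) and (8), $f_n(t)\to\alpha^2g'(\alpha t)^2$. By (7), $0\le f_n(t)\le Ce^{-c|t|}$. Dominated convergence and (6) give
$$a=\int f_n\,dt\to\alpha\mathbf e,\qquad M(y_n)-a\gamma(y_n)=\int tf_n\,dt\to m_0:=\int_{\mathbb R}t\,g'(t)^2\,dt.$$
Thus $\alpha=a/\mathbf e$, which determines $s\ge0$ independently of the sequence and of the end. The constant $m_0$ is also independent of them. Consequently
$$\gamma(y)/|y|\to s,\qquad M(y)=a\gamma(y)+m_0+o(1)\qquad\text{as }|y|\to\infty. \tag{11}$$

The convex function $M$ therefore tends to $+\infty$ at both ends, so it grows at least linearly. By (11), $s>0$. Then (10) shows that $M''$ decays exponentially, so $M$ has an affine asymptote at each end. By (11), so does $\gamma$. ∎

Since $s>0$, we can translate in $y$ so that $b_+=b_-=b$. Put
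$$\tau(x,y)=\alpha\big(|x|-s|y|-b\big).$$
Then:

**(A)** $u(z)-g(\tau(z))\to0$ as $|z|\to\infty$.

**(B)** If $y_n\to+\infty$ and $\tau(x_n,y_n)$ is bounded, then $u_y(x_n,y_n)<0$ for large $n$.

Indeed, consider a sequence going to infinity. If $\tau$ stays bounded along it, then $|y|\to\infty$, and (A) and (B) follow from (8), Lemma 4 and evenness in $x$. If $\tau\to\pm\infty$, then $|x|-\gamma(y)\to\pm\infty$. In that case $u\to\pm1$ by (7) and the sign assertion in Lemma 3.

## 5. Moving planes and the end of the proof

For $\lambda>0$ let
$$H_\lambda=\{y>\lambda\},\qquad z^\lambda=(x,2\lambda-y),\qquad w_\lambda(z)=u(z^\lambda)-u(z).$$
The function $w_\lambda$ vanishes on $\partial H_\lambda$ and solves $\Delta w_\lambda=q_\lambda w_\lambda$ with $q_\lambda$ bounded. In $H_\lambda$,
$$\tau(z^\lambda)-\tau(z)=2\alpha s\min(\lambda,\,y-\lambda)>0. \tag{12}$$
By (A), $\liminf w_\lambda\ge0$ at infinity in $H_\lambda$. Also $w_\lambda\to g(2\alpha s\lambda)>0$ at infinity along $\{\tau=0\}\cap H_\lambda$, so $w_\lambda\not\equiv0$. The strong maximum principle and Hopf's lemma give
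$$w_\lambda\ge0\text{ in }H_\lambda\quad\Longrightarrow\quad w_\lambda>0\text{ in }H_\lambda\ \text{ and }\ \partial_yw_\lambda=-2u_y>0\text{ on }\partial H_\lambda. \tag{13}$$

**Lemma 5.** *For every $\lambda>0$, we have $w_\lambda\ge0$ in $H_\lambda$.*

*Proof.* Suppose not. Let $\Lambda\in(0,\infty]$ be the supremum of the $\lambda>0$ for which the assertion fails, and take such values $\lambda_n\to\Lambda$. Each $w_{\lambda_n}$ attains a negative minimum over $H_{\lambda_n}$ at an interior point $z_n=(x_n,y_n)$. Put $z_n'=z_n^{\lambda_n}$. Then
$$u(z_n')<u(z_n),\qquad F'(u(z_n'))-F'(u(z_n))=\Delta w_{\lambda_n}(z_n)\ge0.$$
Since $F'$ is strictly increasing on $[-1,-1+\delta]$ and on $[1-\delta,1]$, it follows that
$$u(z_n)>-1+\delta,\qquad u(z_n')<1-\delta. \tag{14}$$
After passing to a subsequence, there are two cases.

*Case 1: $z_n\to z_*$.* Then $\Lambda<\infty$, because $\lambda_n<y_n$. Also $z_*\in\overline{H_\Lambda}$, $w_\Lambda(z_*)\le0$ and $\nabla w_\Lambda(z_*)=0$. On the other hand, letting $\lambda\downarrow\Lambda$ shows that $w_\Lambda\ge0$ in $H_\Lambda$. This contradicts (13).

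*Case 2: $|z_n|\to\infty$.* By (A) and (14), $\tau(z_n)$ is bounded below. This forces $|x_n|\to\infty$, so (A) also applies at $z_n'$, and (14) shows that $\tau(z_n')$ is bounded above. By (12), both $\tau(z_n)$ and $\tau(z_n')$ are bounded. In particular $y_n\to+\infty$.

From $u(z_n')<u(z_n)$, (A) and (12) we get
$$g(\tau(z_n))<g(\tau(z_n'))\le g(\tau(z_n))+o(1).$$
Since $g'>0$, it follows that $\tau(z_n')-\tau(z_n)\to0$. As $\Lambda>0$, (12) gives $y_n-\lambda_n\to0$. So the vertical segment from $z_n'$ up to $z_n$ has length tending to $0$. By the mean value theorem it contains a point where $u_y>0$. This contradicts (B). ∎

**Proof of the Theorem.** Lemma 5 and (13) give $u_y<0$ for $y>0$. Letting $\lambda\downarrow0$ gives $u(x,-y)\ge u(x,y)$ for $y>0$. The function $u(x,-y)$ satisfies the same hypotheses and the same normalization $b_+=b_-$, so the reverse inequality also holds. This proves (a).

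Part (b) is the statement $v\equiv1$ in Lemma 3.

For large $x$ we have $u(x,0)>0$ by (b), and $u(x,y)\to-1$ as $|y|\to\infty$ by (A). By (a), $u(x,\cdot)$ has exactly two zeros $\pm k(x)$, with $k(x)>0$. Since $u\in C^{3,\beta}$ and $u_y(x,k(x))<0$, the implicit function theorem shows that $k$ is of class $C^{3,\beta}$. Finally, (A) gives $\tau(x,k(x))\to0$, that is,
$$k(x)=\frac{x-b}{s}+o(1).$$
This proves (c), with $\kappa=1/s>0$. ∎
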